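\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\et}{e_\vartheta}
\newcommand{\dens}{\overline{\mathrm{dens}}\,}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Interior regularity from smallness on more than a third of the scales
for suitable weak solutions of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\
We prove that a suitable weak solution of the 3-D Navier-Stokes equations is
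regular at an interior point if a scaled $L^{p,q}_{x,t}$-norm of the velocity
($3/p+2/q\le2$), of the vorticity ($3/p+2/q\le3$), or of the curl of the
vorticity ($3/p+2/q\le4$) is small on a set of radii of upper logarithmic
density greater than $1/3$. Nothing is assumed at the other radii, and all
endpoint exponents are allowed. The criteria of Caffarelli-Kohn-Nirenberg and
Gustafson-Kang-Tsai assume smallness at every small radius. Our criteria also
hold for weak solutions of the Navier-Stokes inequality, and in that class we
show that neither the density $1/3$ nor the range of exponents can be improved.

\section{Introduction}

This paper concerns the local regularity of {\it suitable weak solutions}
$(u,P)$ of the incompressible Navier-Stokes equations (NS)
\begin{equation}\label{nse}
u_t-\Delta u+(u\cdot\nabla)u+\nabla P=f,\qquad \div u=0
\qquad\text{in }\Omega\times I,
\end{equation}
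where $\Omega\subset\R^3$ is a domain and $I$ is a bounded interval. These are
the finite energy solutions obeying the local energy inequality (Definition
\ref{def:sws}). We write $w=\curl u$ for the vorticity, $B_{x,r}$ for the ball
of center $x$ and radius $r$, and $Q_{z,r}=B_{x,r}\times(t-r^2,t)$ for
$z=(x,t)$. The point $z$ is {\it regular} if $u$ is bounded in some $Q_{z,r}$,
and {\it singular} if not. The space $L^q_tL^p_x$ is denoted by $L^{p,q}$.

Building on the work of Scheffer \cite{Sch77}, Caffarelli, Kohn and Nirenberg
\cite{CKN} showed that $z$ is regular if
\begin{equation}\label{ckn}
\limsup_{r\to0_+}E(r)\le\eps,\qquad E(r)=\frac1r\int_{Q_{z,r}}|\nabla u|^2,
\end{equation}
for a small absolute constant $\eps$; see also \cite{Lin,LS,TX}. Gustafson,
Kang and Tsai \cite[Theorem 1.1]{GKT} made \eqref{ckn} one member of a large
family. If $F$ is a quantity involving $k$ derivatives of $u$, then
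\begin{equation}\label{G}
G(r)=r^{1-\sigma}\norm{F}_{L^{p,q}(Q_{z,r})},\qquad
\sigma=\frac3p+\frac2q-k,
\end{equation}
is invariant under the scaling $u\to\lambda u(\lambda x,\lambda^2t)$. They
proved that $\limsup_{r\to0}G(r)\le\eps$ implies regularity when $\sigma\le2$
and $F$ is the velocity, its gradient, the vorticity or its gradient. The
vorticity in $L^{1,\infty}$ was excluded. Lorentz space versions are in
\cite{WWY}.

The requirement of smallness at {\it all} small radii has been relaxed in two
ways. For the velocity itself, and in the open range $3/p+2/q<2$, one radius
is enough. This was proved in \cite{HWZ}, following \cite{GP}, when the pressure
is also small in $L^1$, and for various exponents without the pressure in
\cite{WWZ,Kwon,LWZ}. The borderline case is posed as an open problem in
\cite{HWZ}. For the gradient, Seregin \cite{Se} showed that smallness of
$\liminf E(r)$ suffices if $\limsup E(r)\le M$, with a threshold depending on
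$M$. Choe, Wolf and Yang \cite{CWY} made this quantitative. These last results
still need a bound at every small radius.

Our aim is to find out how many radii are needed when nothing is known at the
others. We measure a set of radii $S$ by its {\it upper logarithmic density}
\[
\dens S=\limsup_{r\to0_+}\frac1{\log(1/r)}\int_{S\cap(r,1)}\frac{d\rho}\rho .
\]
As in \cite{LS,GKT}, the force is taken in the Morrey space $M_{2,\gamma}$,
$\gamma>0$, which means that $r^{-1-2\gamma}\int_{Q_{z,r}}|f|^2$ is bounded
over all $Q_{z,r}\subset\Omega\times I$. We also consider {\it suitable
pairs}, or weak solutions of the Navier-Stokes inequality. They satisfy the
local energy inequality and the pressure equation with $f=0$, but not
necessarily the momentum equation (Definition \ref{def:sws}).

\begin{thm}[Regularity Criteria]\label{TH1}
Let $(u,P)$ be a suitable weak solution of (NS) in $\Omega\times I$ with
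$f\in M_{2,\gamma}$, $\gamma>0$, or a suitable pair, and let
$Q_{z,r_0}\subset\Omega\times I$. Let $1\le p,q\le\infty$, and define $G$ by
\eqref{G} with one of the following choices.

\smallskip
(i) {\bf (Velocity)} $F=u-(u)_r$, $k=0$ and $3/p+2/q\le2$. Here $(u)_r(t)$ is
the mean of $u(\cdot,t)$ over $B_{x,r}$.

(ii) {\bf (Velocity gradient)} $F=\nabla u$, $k=1$ and $3/p+2/q\le3$.

(iii) {\bf (Vorticity)} $F=w$, $k=1$ and $3/p+2/q\le3$.

(iv) {\bf (Curl of the vorticity)} $F=\curl w$, $k=2$ and $3/p+2/q\le4$.

\smallskip\noindent
For each $\delta\in(\frac13,1]$ there is $\eps>0$, depending only on $q$,
$\gamma$ and $\delta$, such that $z$ is regular if
\begin{equation}\label{hyp}
G(r)\le\eps\quad\text{for all }r\in S
\end{equation}
for some measurable set $S\subset(0,r_0)$ with $\dens S\ge\delta$.
\end{thm}

{\it Comments for Theorem \ref{TH1}.}

\begin{enumerate}
\item One may replace $u-(u)_r$ by $u$ in (i), and $\curl w$ by $\nabla w$ in
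(iv), since this strengthens the hypothesis up to a constant factor. Thus
\cite[Theorem 1.1]{GKT} is contained in the case where $S$ is an interval
$(0,r)$. Even in that case, the endpoints $(p,q)=(1,\infty)$ in (iii) and
$p=1$ in (iv) are not covered by \cite{GKT}.

\item The set $S$ may have arbitrarily long gaps. For example, one can take
$S=\bigcup_j[R_j^\alpha,R_j]$ with $\alpha>3/2$ and any sequence $R_j\to0$,
because $\dens S\ge1-1/\alpha$. Conversely, at a singular point $E(r)>\eps^2$
on a set of radii of lower logarithmic density at least $1-\delta$.

\item We deduce all four criteria from one, Theorem \ref{TH3}, which involves
a weaker norm of $u$ modulo harmonic functions. For $q>1$ it is a norm of the
type $L^q_tB^{-2+2/q}_{\infty,\infty}$.

\item The number $1/3$ arises as follows. Let $V$ be the speed of the fluid at
scale $r$. Across scales in $S$ the speed hardly grows, so the Reynolds number
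$Vr$ decays almost like $r$. Across the other scales, at worst all the energy
concentrates, and $Vr$ grows like $r^{-1/2}$. Decay wins when
$\delta>(1-\delta)/2$.

\item For solutions of (NS) with a force, no fixed interval of radii $[r_1,1]$
suffices in \eqref{ckn}. By the theorem of OpenAI, in the form given in
\cite[Corollary 1.3]{LR}, there is a solution on $\R^3\times(-\infty,0)$ with
$f\in C_0^\infty$ and $\nabla u\in L^2$ which is smooth for $t<0$ and singular
at the origin. Rescale it so that $f$ is uniformly small. Then
$u(x-Vte_1,t)+Ve_1$ solves (NS) with a translated force and is singular at the
origin, while its $E(1)$ tends to $0$ as $V\to\infty$ by dominated
convergence. We do not use this fact below.
\end{enumerate}

One would like to go further and allow any sequence of radii, or exponents
with $\sigma>2$. For suitable pairs, both extensions are false.

\begin{thm}[Optimality]\label{TH2}
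For each of the following statements there is a suitable pair $(u,P)$ in
$Q_{0,1}$ which is singular at $z=0$ and satisfies it. Here $F$ is any of the
quantities in Theorem \ref{TH1}, and $1\le p,q\le\infty$.

\smallskip
(i) {\bf (Range of exponents)} $\lim_{r\to0}G(r)=0$ for all $F,p,q$ with
$\sigma>2$. This also holds for $F=u$ and $F=\nabla w$.

(ii) {\bf (Density)} There is a set $S$ with $\dens S=1/3$ such that
$G(r)\to0$ as $r\to0$ in $S$, for all $F,p,q$ with $\sigma\ge3/2$.

(iii) {\bf (One radius on the borderline)}
$\norm u_{L^{p,q}(Q_{0,1})}+\norm P_{L^{5/4}(Q_{0,1})}<\eps$, where $\eps>0$
and $p,q$ with $3/p+2/q=2$, $q>1$, are given in advance.
\end{thm}

{\it Comments for Theorem \ref{TH2}.}

\begin{enumerate}
\item Part (ii) covers the borderline $\sigma=2$ and the quantity in
\eqref{ckn}, for which $\sigma=3/2$. In particular, for suitable pairs
$\limsup$ cannot be replaced by $\liminf$ in \eqref{ckn}. We do not claim that
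$1/3$ is optimal for $\sigma<3/2$, or for $F=u$.

\item Part (iii) gives a negative answer, for suitable pairs, to the
borderline question of \cite{HWZ}.

\item Like the examples of Scheffer \cite{Sch85}, ours do not solve (NS). They
show that these extensions cannot be proved from the local energy inequality
and the pressure equation alone. We do not decide whether they hold for
solutions of (NS).
\end{enumerate}

Section 2 contains notation, definitions and the one regularity criterion that
we quote. Theorem \ref{TH1} is proved in Section 3, and Theorem \ref{TH2} in
Section 4.

\section{Preliminaries}

We put $z=0$ and write $B_r$ and $Q_r$. The mean of $v$ over $B_{y,\ell}$ is
$(v)_{y,\ell}$. In Sections 2 and 3, $N$ denotes an absolute constant and $N_q$
a constant depending only on $q$. For a matrix field $T$ we set
$\cR(T)=(-\Delta)^{-1}\partial_i\partial_jT_{ij}$. Besides $E(r)$ we use the
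scaled functionals
\[
A(r)=\esssup_{-r^2<t<0}\frac1r\int_{B_r}|u|^2,\quad
C(r)=\frac1{r^2}\int_{Q_r}|u|^3,\quad
D(r)=\frac1{r^2}\int_{Q_r}|P-(P)_r|^{3/2}.
\]

Our main functional measures how far $u$ is from being harmonic. For
$v\in L^2(B_r)$ let
\begin{align*}
[v]_{q,r}&=\sup_{B_{y,\ell}\subset B_r}\ell^{\kappa}
\,|(v)_{y,\ell}-(v)_{y,\ell/2}|,\qquad \kappa=2-\frac2q,\quad 1<q\le\infty,\\
[v]_{1,r}&=\inf\{\norm g_{BMO(\R^3)}:\ v-g\text{ is harmonic in }B_r\},
\end{align*}
and define
\[
\Theta_q(r)=\frac1r\,\big\|\,[u(\cdot,t)]_{q,r}\big\|_{L^q(-r^2,0)} .
\]
It is scaling invariant, and $r\Theta_q(r)$ is nondecreasing in $r$.

\begin{defi}\label{def:sws}
Let $u\in L^\infty(I;L^2(\Omega))\cap L^2(I;W^{1,2}(\Omega))$ be divergence
free, let $P\in L^{3/2}(\Omega\times I)$, and assume that
\begin{multline}\label{lei}
\int_\Omega(|u|^2\phi)(x,t)\,dx+2\int^t\!\!\int_\Omega|\nabla u|^2\phi\\
\le\int^t\!\!\int_\Omega\Big(|u|^2(\partial_t\phi+\Delta\phi)
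+(|u|^2+2P)\,u\cdot\nabla\phi+2f\cdot u\,\phi\Big)
\end{multline}
for all nonnegative $\phi\in C_0^\infty(\Omega\times I)$ and almost all
$t\in I$. We call $(u,P)$
\begin{itemize}
\item[(a)] a {\bf suitable weak solution} if \eqref{nse} holds in the sense of
distributions;
\item[(b)] a {\bf suitable pair} if $f=0$ and
$-\Delta P=\partial_i\partial_j(u_iu_j)$ in the sense of distributions.
\end{itemize}
\end{defi}

In both cases $-\Delta P=\partial_i\partial_j(u_iu_j)-\div f$, and one may
subtract from $P$ any function of time in $L^{3/2}(I)$. For suitable pairs we
fix $\gamma=1$.

The following criterion goes back to \cite[Proposition 1]{CKN} and \cite{Lin}.
For suitable weak solutions with $f\in M_{2,\gamma}$ it is proved in
\cite{LS}; see also \cite[Theorem 2.2]{GKT}. For suitable pairs see
\cite[Chapter 15]{RRS} and the discussion in \cite[Section 1]{Oz}.

\begin{thm}\label{epsreg}
There are $\eps_0>0$, depending only on $\gamma$, and $r_*>0$, depending also
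on $f$, such that a suitable weak solution or suitable pair in $Q_r$ is
regular at the origin if $r\le r_*$ and $C(r)+D(r)\le\eps_0$.
\end{thm}

\section{Local interior regularity}

Throughout this section $(u,P)$ is as in Theorem \ref{TH1}. Rescaling does not
change $\dens S$, so we assume $Q_1\subset\Omega\times I$. We shall prove the
following criterion.

\begin{thm}\label{TH3}
Let $1\le q\le\infty$ and $\delta\in(\frac13,1]$. There is
$\eps=\eps(q,\gamma,\delta)>0$ such that the origin is regular if
$\Theta_q\le\eps$ on a set $S\subset(0,1)$ with $\dens S\ge\delta$.
\end{thm}

The first lemma shows that $\Theta_q$ is weaker than each of the four
functionals.

\begin{lemm}\label{compare}
In each case of Theorem \ref{TH1}, if $\sigma=2$ then
$\Theta_q(r)\le NG(r)$.
\end{lemm}

\begin{proof}
It suffices to show that $[u]_{q,r}\le N\norm F_{L^p(B_r)}$ at a fixed time.
Case (ii) follows from case (iii), since $|w|\le N|\nabla u|$.

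Let $q>1$. The function $|B_1|^{-1}1_{B_1}-|B_{1/2}|^{-1}1_{B_{1/2}}$ is
bounded and radial, and has integral zero. Hence it equals $\Delta\Psi$ for
some $\Psi\in C^1(\R^3)$ vanishing outside $B_1$. Put
$\Psi_\ell(x)=\ell^{-1}\Psi((x-y)/\ell)$. As $\Delta u=-\curl w$,
\[
(u)_{y,\ell}-(u)_{y,\ell/2}=\int\Delta\Psi_\ell\,(u-(u)_r)
=\int\nabla\Psi_\ell\times w=-\int\Psi_\ell\curl w ,
\]
where the last expression is used only in case (iv). So the left side is at
most
\[
N\ell^{k-3}\int_{B_{y,\ell}}|F|\le N\ell^{k-3/p}\norm F_{L^p(B_r)},
\]
and $k-3/p=-\kappa$ because $\sigma=2$.

Let $q=1$, so that $p=\infty,3,\frac32$ in cases (i), (iii), (iv). Take,
respectively,
\[
g=1_{B_r}(u-(u)_r),\qquad g=\curl(-\Delta)^{-1}(1_{B_r}w),\qquad
g=(-\Delta)^{-1}(1_{B_r}\curl w).
\]
Then $u-g$ is harmonic in $B_r$. In the first case
$\norm g_{BMO}\le2\norm g_{L^\infty}$. In the other two,
$\norm g_{BMO}\le N\norm{\nabla g}_{L^3}\le N\norm F_{L^p(B_r)}$ by the
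Poincar\'e, Calder\'on-Zygmund and Hardy-Littlewood-Sobolev inequalities.
\end{proof}

The next lemma is a local refined Sobolev inequality (compare \cite{Le}). We
prove it by the method of Hedberg \cite{He}.

\begin{lemm}\label{interp}
Let $u\in W^{1,2}(B_r)$, and put $v(x)=u(x)-(u)_{x,r/4}$ for $x\in B_{3r/4}$.
Then
\[
\int_{B_{r/2}}|v|^3\le N_q\,[u]_{q,r}\,\norm u_{L^2(B_r)}^{2/q}
\norm{\nabla u}_{L^2(B_r)}^{2-2/q}.
\]
\end{lemm}

\begin{proof}
Note that $\norm v_{L^2(B_{3r/4})}\le2\norm u_{L^2(B_r)}$.

Let $q>1$. Put $\ell_j=2^{-j}r/4$, and let $m$ be the maximal function of
$1_{B_r}|\nabla u|$. For almost every $x\in B_{r/2}$, the definition of
$[u]_{q,r}$ and the Poincar\'e inequality give
\[
|v(x)|\le\sum_{j\ge0}|(u)_{x,\ell_{j+1}}-(u)_{x,\ell_j}|
\le\sum_{j\ge0}\min\{[u]_{q,r}\ell_j^{-\kappa},\,N\ell_jm(x)\}
\le N_q\big([u]_{q,r}\,m(x)^\kappa\big)^{\frac1{1+\kappa}} .
\]
Thus $|v|^3\le N_q[u]_{q,r}\,m^\kappa|v|^{2-\kappa}$. We conclude by H\"older's
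inequality and $\norm m_{L^2}\le N\norm{\nabla u}_{L^2(B_r)}$.

Let $q=1$, and let $u-g$ be harmonic in $B_r$. We may assume $(g)_{0,r}=0$. By
the mean value property, $v(x)=g(x)-(g)_{x,r/4}$ in $B_{3r/4}$, and there
$|(g)_{x,r/4}|\le N\norm g_{BMO}$. Let $\chi$ be a standard cutoff supported
in $B_{3r/4}$ and equal to $1$ on $B_{r/2}$. On a ball of radius $\ell\le r$
meeting $B_r$, the mean of $g$ is at most $N\log(2r/\ell)\norm g_{BMO}$ and
the oscillation of $\chi$ is at most $N\ell/r$. On a larger ball the mean of
$|\chi g|$ is at most $N\norm g_{BMO}$. Hence $\chi g$, and with it $\chi v$,
has $BMO$ norm at most $N\norm g_{BMO}$. The sharp function $(\chi v)^\sharp$
is bounded by this norm, and also by a multiple of the maximal function of
$\chi v$. The Fefferman-Stein inequality \cite{FS} now gives
\[
\int|\chi v|^3\le N\int\big((\chi v)^\sharp\big)^3
\le N\norm g_{BMO}\norm{\chi v}_{L^2}^2 .\qedhere
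\]
\end{proof}

We next remove the harmless part of the pressure. In $Q_1$ write
\[
P=\tilde P+P_0,\qquad \tilde P=\cR(1_{B_1}u\otimes u).
\]
Then $P_0$ is the sum of $\Delta^{-1}\div(1_{B_1}f)$, whose gradient is in
$L^2(Q_1)$, and a function in $L^{3/2}(Q_1)$ which is harmonic in $x$.
Therefore
\begin{equation}\label{K}
K:=\big\|\,|f|+|\nabla P_0|\,\big\|_{L^{2,3/2}(Q_{1/2})}<\infty .
\end{equation}
An integration by parts shows that \eqref{lei} holds in $Q_{1/2}$ with $P$ and
$f$ replaced by $\tilde P$ and $f-\nabla P_0$.

The quantity that we iterate is a speed. It controls the dissipation only over
the time $r/V$ that the fluid needs to cross the ball, which can be much
shorter than $r^2$. Local energy estimates on such non-parabolic time scales
are also used in \cite{LSh}.

\begin{defi}\label{speed}
Let $0<r\le\frac12$. A number $V>0$ is a {\bf speed bound at scale $r$} if
\begin{itemize}
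\item[(a)] $\int_{B_\rho}|u(x,t)|^2dx\le V^2\rho^3$ for all $\rho\in[r,1]$ and
almost all $t\in(-r^2,0)$;
\item[(b)] $\int_J\int_{B_r}|\nabla u|^2\le V^2r^3$ for every interval
$J\subset(-r^2,0)$ with $|J|\le r/V$.
\end{itemize}
\end{defi}

At a given scale, every large $V$ is a speed bound. Directly from the
definition, for $0<\theta<1$,
\begin{equation}\label{bad}
V\text{ is a speed bound at scale }r\ \Longrightarrow\
\theta^{-3/2}V\text{ is a speed bound at scale }\theta r .
\end{equation}
Summing (a) over dyadic shells also gives, for almost all $t\in(-r^2,0)$,
\begin{equation}\label{tail}
\int_{B_1\setminus B_{r/2}}\frac{|u(y,t)|^2}{|y|^4}\,dy\le\frac{NV^2}r .
\end{equation}

\begin{lemm}\label{stop}
There are $\eps_1=\eps_1(\gamma)\in(0,1)$ and $r_1>0$, the latter depending on
the solution, such that the origin is regular if some speed bound $V$ at a
scale $r\le r_1$ satisfies $Vr\le\eps_1$.
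\end{lemm}

\begin{proof}
Since $r/V\ge r^2$, we have $A(r)+E(r)\le2\eps_1^2$. Hence
$C(r)\le N\eps_1^3$ by the Sobolev and H\"older inequalities. We estimate
$D(r/2)$ in three parts. The part $\cR(1_{B_r}u\otimes u)$ contributes at most
$NC(r)$, by the Calder\'on-Zygmund inequality. By \eqref{tail}, the rest of
$\tilde P$ has gradient at most $NV^2/r$ in $Q_{r/2}$, so it contributes at
most $N\eps_1^3$. By \eqref{K} and the Poincar\'e inequality, $P_0$
contributes at most $NK^{3/2}r^{1/4}$. Thus Theorem \ref{epsreg} applies at
radius $r/2$ if $\eps_1$ and $r_1$ are small.
\end{proof}

The following lemma is the key to the proof. It replaces the factor
$\theta^{-3/2}$ in \eqref{bad} by a constant independent of $\theta$, however
large $Vr$ is.

\begin{lemm}\label{good}
There is an absolute constant $N_0\ge1$ with the following property. For each
$\theta\in(0,\frac18]$ there are $\eps_2=\eps_2(q,\gamma,\theta)>0$ and
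$r_2=r_2(K,\gamma,\theta)>0$ such that, if $V$ is a speed bound at a scale
$r\le r_2$ and
\[
Vr\ge\eps_1,\qquad\Theta_q(r)\le\eps_2,
\]
then $N_0V$ is a speed bound at scale $\theta r$.
\end{lemm}

\begin{proof}
Fix $\rho\in[\theta r,r/8]$ and put $\tau=\min\{\rho/V,\rho^2\}$. Let
$J=(t_1,t_2)\subset(-\theta^2r^2,0)$ have length at most $\tau$, and let
$J'=(t_1-\tau,t_2)$. Then $J'\subset(-r^2,0)$ and $|J'|\le2\tau\le r/V$.

Let $v$ be as in Lemma \ref{interp}. By that lemma, H\"older's inequality in
time, and both parts of Definition \ref{speed},
\[
\int_{J'}\int_{B_{r/2}}|v|^3\le N_q\,\Theta_q(r)\,V^2r^4 .
\]
On the other hand $\tau V=\rho\min\{1,V\rho\}\ge\theta^2\eps_1r$, so that
$\tau\rho^3V^3\ge\theta^5\eps_1V^2r^4$. We choose $\eps_2=\theta^5\eps_1/N_q$.
By (a) we have $|u-v|\le4V$ in $B_{r/2}\times J'$. It follows that
\begin{equation}\label{cubic}
\int_{J'}\int_{B_{r/2}}|v|^3\le\tau\rho^3V^3,\qquad
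\int_{J'}\int_{B_{4\rho}}|u|^3\le N\tau\rho^3V^3 .
\end{equation}

Split $\tilde P=P_1+P_2$ with $P_1=\cR(1_{B_{4\rho}}u\otimes u)$. For
$x\in B_{2\rho}$,
\[
|P_2(x,t)-P_2(0,t)|\le N\rho\int_{B_1\setminus B_{4\rho}}\frac{|u|^2}{|y|^4}\,dy
\le NV^2+N\rho^{-2}\norm v_{L^3(B_{r/2})}^2 .
\]
Here we used \eqref{tail} outside $B_{r/2}$, and $|u|\le4V+|v|$ with
H\"older's inequality inside. Together with \eqref{cubic} and the
Calder\'on-Zygmund inequality for $P_1$, this yields
\begin{equation}\label{press}
\int_{J'}\int_{B_{2\rho}}|\tilde P-P_2(0,t)|^{3/2}\le N\tau\rho^3V^3 .
\end{equation}

Now use \eqref{lei} with pressure $\tilde P-P_2(0,t)$ and force
$f-\nabla P_0$. Take $0\le\phi\le1$ equal to $1$ on $B_\rho\times J$ and zero
for $|x|\ge2\rho$ or $t\le t_1-\tau$, with $|\nabla\phi|\le N/\rho$ and
$|\partial_t\phi|+|\Delta\phi|\le N/\tau$. By \eqref{cubic}, \eqref{press},
\eqref{K} and H\"older's inequality,
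\begin{align*}
\esssup_{J}\int_{B_\rho}|u|^2+\int_J\int_{B_\rho}|\nabla u|^2
&\le\frac N\tau(\tau\rho^3)^{\frac13}(\tau\rho^3V^3)^{\frac23}
+\frac N\rho\,\tau\rho^3V^3+NKr^{\frac23}\,Vr^{\frac32}\\
&\le NV^2\rho^3 ,
\end{align*}
provided $Kr_2^{1/6}\le\theta^3\eps_1$. In the last step we used
$\tau V\le\rho$ and $Vr\ge\eps_1$.

Since $J$ is arbitrary, this gives (a) at scale $\theta r$, with $N_0V$ in
place of $V$, for $\rho\le r/8$. For $\rho\ge r/8$ it follows from (a) at
scale $r$, if $N_0^2\ge8^3$. The choice $\rho=\theta r$ gives (b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TH3}]
Put $\delta'=\frac12(\delta+\frac13)$, and choose $\theta\in(0,\frac18]$ so
that
\[
N_0\,\theta^{(3\delta'-1)/2}\le\tfrac12 .
\]
Let $\eps=\theta\eps_2$ and $\rho_j=\theta^j\min\{r_1,r_2,\frac12\}$. Call
$j\ge1$ {\it good} if $S$ meets $(\rho_j,\rho_{j-1}]$. Since $r\Theta_q(r)$ is
nondecreasing, $\Theta_q(\rho_j)\le\eps_2$ for good $j$. The number $m_n$ of
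good $j\le n$ satisfies
$m_n\log(1/\theta)\ge\int_{S\cap(\rho_n,\rho_0)}d\rho/\rho$. Hence
$\limsup m_n/n\ge\delta$, and $m_n\ge\delta'n$ for infinitely many $n$.

Suppose that the origin is singular. By Lemma \ref{stop}, every speed bound
$V$ at scale $\rho_j$ has $V\rho_j>\eps_1$. Let $V_1$ be a speed bound at
scale $\rho_1$. Set $V_{j+1}=N_0V_j$ if $j$ is good, and
$V_{j+1}=\theta^{-3/2}V_j$ otherwise. By Lemma \ref{good} and \eqref{bad},
each $V_j$ is a speed bound at scale $\rho_j$. Whenever $m_n\ge\delta'n$ we
get
\[
\eps_1<V_{n+1}\rho_{n+1}
=(N_0\theta)^{m_n}\,\theta^{-(n-m_n)/2}\,V_1\rho_1
\le\big(N_0\theta^{(3\delta'-1)/2}\big)^nV_1\rho_1\le2^{-n}V_1\rho_1 .
\]
This is impossible for large $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TH1}]
By H\"older's inequality, lowering $p$ or $q$ increases $G(r)$ at most by an
absolute factor. In case (iv), first lower $q$ to $2$ if $q>2$. Then in all
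cases we can lower $p$, keeping $p\ge1$, until $\sigma=2$. The result follows
from Lemma \ref{compare} and Theorem \ref{TH3}.
\end{proof}

\section{Singular suitable pairs}

In this section we prove Theorem \ref{TH2}. Three devices are taken from
Scheffer \cite{Sch85} (see also \cite{Oz}): adding swirl to prescribe $|u|$,
switching rapidly between fields, and moving energy by means of the pressure
of a distant field. We use them to show that a ring of fluid can be translated
and dilated at a rate comparable to its own velocity, while losing energy only
at the viscous rate (Lemma \ref{ring}). The three examples correspond to three
motions of the ring. Constants $N$ may now depend on $p$ and $q$, but not on
the parameters of the constructions.

Let $(s,\vartheta,x_3)$ be cylindrical coordinates, with frame $e_s,\et,e_3$.
Scalar functions in the constructions are axisymmetric. A {\it poloidal field}
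is an axisymmetric, divergence free $C^2$ field with no $\et$ component and
with compact support away from the axis. An example is
$\nabla\psi\times\nabla\vartheta$, where $\psi\in C^3$ has such a support. For
poloidal $v$ put
\[
\Pi[v]=\cR(v\otimes v-|v|^2\,\et\otimes\et),\qquad T(v)=v\cdot\nabla\Pi[v],
\]
and let $\cL=\Delta-s^{-2}$.

Consider $u=v+g\et$ with $g\ge0$, and put $\mu=|u|^2=|v|^2+g^2$. This field is
divergence free. We always take $P=\cR(u\otimes u)$. The divergence of
$v\otimes g\et+g\et\otimes v$ is an axisymmetric multiple of $\et$, hence is
divergence free. Therefore $P=\cR(\mu\,\et\otimes\et)+\Pi[v]$, and the
inequality $\partial_t|u|^2+u\cdot\nabla(|u|^2+2P)\le2u\cdot\Delta u$ reads
\begin{equation}\label{nsi}
\partial_t\mu\le\Phi(\mu,v):=2\big(v\cdot\Delta v+g\cL g-T(v)\big)
-v\cdot\nabla\big(\mu+2\cR(\mu\,\et\otimes\et)\big).
\end{equation}
We call $u$ {\it admissible} on a compact time interval if it is supported in
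$\overline B_3$ and piecewise continuous in $t$ with values in $C^2$, if $\mu$
is Lipschitz in $t$, and if \eqref{nsi} holds almost everywhere. Multiplying
\eqref{nsi} by $\phi$ and integrating gives \eqref{lei}, with an extra term at
the initial time. So if admissible fields, or their translates and rescalings,
are placed one after another, \eqref{lei} holds as long as $|u|$ has no upward
jump at the junctions.

We use a background swirl, starting at a time $t_0$, to absorb errors:
\[
g_0=\eta\,e^{-6(t-t_0)}s\,\omega^4,\qquad\omega=(9-|x|^2)_+,\qquad0<\eta\le1 .
\]
Since $\cL(s\omega^4)=s(432\omega^2-88\omega^3)\ge-5s\omega^4$, we have
\begin{equation}\label{back}
\partial_tg_0^2\le2g_0\cL g_0-g_0^2 .
\end{equation}
In particular $g_0\et$ is admissible. Its $C^2$ norm is at most $N\eta$.

\begin{lemm}\label{relax}
Let $J\subset[t_0,\infty)$ be a compact interval. Let poloidal fields $v_i$
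and functions $g_i\ge0$, $1\le i\le n$, be continuous from $J$ to $C^2$ and
supported in a compact subset of $B_3\cap\{s>0\}$. Suppose that
$\bar\mu=|v_i|^2+g_i^2$ is independent of $i$, that $\partial_t\bar\mu$ is
continuous, and that
\begin{equation}\label{relaxed}
\sum_iv_i=0,\qquad
\partial_t\bar\mu\le\frac2n\sum_i\big(v_i\cdot\Delta v_i+g_i\cL g_i-T(v_i)\big).
\end{equation}
Then there is an admissible $u$ on $J$ such that $|u|^2=\bar\mu+g_0^2$ at both
ends of $J$, and at each time, for some $i$,
\begin{equation}\label{close}
\big\|u-v_i-(g_i^2+g_0^2)^{1/2}\et\big\|_{C^2(\R^3)}\le\eta .
\end{equation}
\end{lemm}

\begin{proof}
Let $\cK\subset B_3\cap\{s>0\}$ be a compact axisymmetric set containing the
supports in its interior. Then $g_0^2\ge c>0$ on $\cK\times J$. Put
$\mu=\bar\mu+g_0^2$, $\Phi_i=\Phi(\mu,v_i)$ and
$\bar\Phi=\frac1n\sum\Phi_i$. For $g=(g_i^2+g_0^2)^{1/2}$ we have
$|\nabla g|^2\le|\nabla g_i|^2+|\nabla g_0|^2$, and so
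\[
g\cL g=\tfrac12\Delta g^2-|\nabla g|^2-s^{-2}g^2\ge g_i\cL g_i+g_0\cL g_0 .
\]
The last term of \eqref{nsi} cancels in $\bar\Phi$, because $\sum v_i=0$.
Hence \eqref{back} and \eqref{relaxed} give $\partial_t\mu\le\bar\Phi-c$ on
$\cK\times J$.

The functions $\Phi_i-\bar\Phi$ are continuous, have sum zero, and are
supported in the interior of $\cK$. Choose smooth $\psi_i(x,t)$, supported in
$\cK$, with $\sum\psi_i=0$ and $|\psi_i-\Phi_i+\bar\Phi|\le c/2$. Divide $J$
into intervals $[t',t'+h]$, and each of these into $n$ equal parts. Define a
continuous function $\zeta$ by $\zeta(\cdot,t')=0$ and
$\partial_t\zeta=\psi_i(\cdot,t')$ on the $i$-th part. Then
$\zeta(\cdot,t'+h)=0$ and $\norm{\zeta(\cdot,t)}_{C^2}=O(h)$. On the $i$-th
part set
\[
u=v_i+(g_i^2+g_0^2+\zeta)^{1/2}\et,\qquad\text{so that }|u|^2=\mu+\zeta .
\]
Since $g_0^2\ge c$ on $\cK$, for small $h$ this is well defined and satisfies
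\eqref{close}, and $\Phi(\mu+\zeta,v_i)=\Phi_i+O(h)$ uniformly. Thus on $\cK$
\[
\partial_t(\mu+\zeta)\le\Phi_i-\tfrac c2+O(h)\le\Phi(\mu+\zeta,v_i)
\]
for small $h$. Outside $\cK$ we have $u=g_0\et$, and \eqref{nsi} follows from
\eqref{back}.
\end{proof}

Our ring is the solid torus $\cT=\{d<1\}\subset B_3$, where
$d^2=(s-2)^2+x_3^2$. Its energy density will be $\beta^8$, where
$\beta=(1-d^2)_+$. Let $\mathcal V$ be the linear space of poloidal fields of
the form $\beta^7Y$ with $Y$ smooth. It contains the smooth poloidal fields
supported in $\cT$. The next lemma produces infinitesimal translations and
dilations of $\beta^8$ exactly.

\begin{lemm}\label{span}
Let $X=e_3$ or $X=x$. There are finitely many $W_i\in\mathcal V$ such that
\[
\sum_iW_i=0,\qquad\sum_iT(W_i)=\div(\beta^8X).
\]
\end{lemm}

\begin{proof}
Fix $y\in\overline\cT$, and let $\mathcal C$ be the circle obtained by rotating
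$y$ about the axis. We claim that the vectors $\nabla\Pi[b](y)$, for smooth
poloidal $b$ supported in $\cT\setminus\mathcal C$, span the plane of $e_s$ and
$e_3$ at $y$.

Suppose instead that they are all orthogonal to a vector $\nu\ne0$ of this
plane. Let $O_\varphi$ be the rotation by $\varphi$ about the axis, let
$\Gamma=1/(4\pi|x|)$, and put
\[
H(x)=\int_0^{2\pi}O_\varphi\nu\cdot(\nabla\Gamma)(O_\varphi y-x)\,d\varphi .
\]
This function is axisymmetric, locally integrable, harmonic outside
$\mathcal C$, and tends to zero at infinity. It is not zero almost everywhere,
since $-\int H\Delta\psi=2\pi\,\nu\cdot\nabla\psi(y)$ for axisymmetric test
functions $\psi$. Since $\Pi[b]$ is axisymmetric, our assumption says that
\[
\int\nabla^2H:(b\otimes b-|b|^2\,\et\otimes\et)\,dx=0
\]
for all $b$ as above. For $\psi\in C_0^\infty(\cT\setminus\mathcal C)$ take
\[
b=\lambda^{-1}\nabla(\psi\sin\lambda s)\times\nabla\vartheta
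=s^{-1}\psi\cos(\lambda s)\,e_3+O(\lambda^{-1})
\]
and let $\lambda\to\infty$. As $\psi$ is arbitrary, we find
$\nabla^2H(e_3,e_3)=\nabla^2H(\et,\et)$ in $\cT\setminus\mathcal C$. Using
$\sin\lambda x_3$ instead gives $\nabla^2H(e_s,e_s)=\nabla^2H(\et,\et)$. These
three numbers add up to $\Delta H=0$. So $\partial_3^2H=0$ in
$\cT\setminus\mathcal C$, and by analyticity in $\R^3\setminus\mathcal C$. The
decay of $H$ then forces $H=0$ on every vertical line missing $\mathcal C$.
This contradiction proves the claim.

Thus each $y\in\overline\cT$ has an axisymmetric neighborhood on which two such
fields $b,b'$ vanish, and on which $\nabla\vartheta\times\nabla\Pi[b]$ and
$\nabla\vartheta\times\nabla\Pi[b']$ span the plane of $e_s$ and $e_3$. A
partition of unity gives a finite sum
\[
X=\sum_j\chi_j\,\nabla\vartheta\times\nabla\Pi[b_j]\quad\text{near }\overline\cT,
\]
where $\chi_j$ is smooth, with compact support disjoint from the axis and from
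the support of $b_j$. Since $\nabla\vartheta\times\nabla\Pi[b_j]$ is divergence
free,
\[
\div(\beta^8X)=\sum_jU_j\cdot\nabla\Pi[b_j],\qquad
U_j=\nabla(\beta^8\chi_j)\times\nabla\vartheta\in\mathcal V .
\]
The supports of $U_j$ and $b_j$ are disjoint, so
$\Pi[U_j\pm b_j]=\Pi[U_j]+\Pi[b_j]$. Hence
\[
2\,U_j\cdot\nabla\Pi[b_j]=T(U_j+b_j)+T(U_j-b_j)-2T(U_j).
\]
So $\div(\beta^8X)$ is a finite sum of terms $cT(v)$ with $c\in\R$ and
$v\in\mathcal V$. Finally, $T$ is cubic, so with $6\lambda^3=c$ we have
$cT(v)=T(2\lambda v)+T(-\lambda v)+T(-\lambda v)$. The three fields on the
right have sum zero.
\end{proof}

\begin{lemm}\label{ring}
There are constants $c_*\in(0,1)$ and $\Lambda\ge1$ with the following
property. Let $a>0$, $\ell>0$ and $\xi$ be $C^1$ functions on a compact
interval $J\subset[t_0,\infty)$, with $a\ell\ge1$, $|\xi|+3\ell<3$ and
\begin{equation}\label{ode}
|\xi'|+|\ell'|\le c_*a,\qquad(a^2\ell^3)'\le-\Lambda a^2\ell .
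\end{equation}
Put $y=(x-\xi e_3)/\ell$. Then there is an admissible $u$ on $J$ such that
$|u|^2=a^2\beta^8(y)+g_0^2$ at both ends of $J$, and
\begin{equation}\label{bounds}
|u|\ge a\beta^4(y)-\eta,\qquad
|\nabla^ku|\le N\eta+Na\ell^{-k}1_\cT(y)\quad(k=0,1,2).
\end{equation}
\end{lemm}

\begin{proof}
Let $W_1,\dots,W_m$ be the fields of Lemma \ref{span} for $X=e_3$, and
$W_{m+1},\dots,W_n$ those for $X=x$. Define $\lambda_i(t)$ by
$\lambda_i^3=n\xi'/(2a)$ for $i\le m$ and $\lambda_i^3=n\ell'/(2a)$ for $i>m$.
If $c_*$ is small, then
\[
Z_i:=(\beta^8-\lambda_i^2|W_i|^2)^{1/2}=\beta^4h_i,
\]
where $\frac12\le h_i\le1$, and $h_i$ is smooth on $\overline\cT$ with
uniformly bounded derivatives. In $\cT$ we have
$|\nabla\beta|^2=4(1-\beta)$ and $W_i\cdot\Delta W_i=O(\beta^{12})$. Therefore
\begin{equation}\label{visc}
\lambda_i^2W_i\cdot\Delta W_i+Z_i\cL Z_i
\ge12h_i^2\beta^6|\nabla\beta|^2-N\beta^7
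\ge12\beta^6-N\beta^7\ge-\tfrac\Lambda2\beta^8
\end{equation}
for a suitable $\Lambda$.

Set $v_i=a\lambda_iW_i(y)$ and $g_i=aZ_i(y)$, so that $\sum v_i=0$ and
$\bar\mu=a^2\beta^8(y)$. By the chain rule and Lemma \ref{span},
\[
\partial_t\bar\mu=\frac{(a^2\ell^3)'}{\ell^3}\beta^8
-\frac{a^2}\ell\div_y\big(\beta^8(\xi'e_3+\ell'y)\big)
=\frac{(a^2\ell^3)'}{\ell^3}\beta^8-\frac2n\sum_iT(v_i).
\]
With \eqref{ode} and \eqref{visc} this gives \eqref{relaxed}. Let $u$ be the
field of Lemma \ref{relax}.

The lower bound in \eqref{bounds} follows from \eqref{close}, and so does the
upper bound where $y\notin\cT$. Where $y\in\cT$ we have $\ell\le s\le3\ell$,
and $\ell\le1\le a$. There both $g=g_i$ and $g=g_0$ satisfy
$|\nabla^kg|\le Na\ell^{-k}$ and $|\nabla g|^2\le Na\ell^{-2}g$. For
$g=(g_i^2+g_0^2)^{1/2}$ one has
\[
|\nabla g|\le|\nabla g_i|+|\nabla g_0|,\qquad
|\nabla^2g|\le|\nabla^2g_i|+|\nabla^2g_0|
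+N\,\frac{|\nabla g_i|^2+|\nabla g_0|^2}g .
\]
Since $|\nabla^k\et|\le N\ell^{-k}$, the upper bound follows.
\end{proof}

On a half-open interval we apply Lemma \ref{ring} to consecutive compact
subintervals. The values of $|u|$ agree at the junctions. With $\sigma$ as in
\eqref{G}, the second term in the upper bound \eqref{bounds} satisfies
\begin{equation}\label{ringnorm}
\big\|a\ell^{-k}1_\cT(y)\big\|_{L^{p,q}(\R^3\times J)}
\le N\norm{a\ell^\sigma}_{L^q(J;\,dt/\ell^2)} .
\end{equation}
By \eqref{ode}, $a^2\ell^3$ and $\int a^2\ell\,dt$ are bounded by the initial
value of $a^2\ell^3$. So $u$ has finite energy and dissipation, whence
$u\in L^3$ and $P\in L^{3/2}$. Thus $(u,P)$ is a suitable pair. Note also that
$G(r)\le Nr^{1-\sigma}\|\nabla^ku\|_{L^{p,q}(Q_r)}$ for every choice of $F$.

\begin{proof}[\bf Proof of Theorem \ref{TH2} (i)]
Here the ring stays much smaller than its distance to the origin. For
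$t_0\le t<0$ let
\[
\ell=(6\Lambda|t|)^{1/2},\qquad\xi=|t|^{1/3},\qquad
a=c_*^{-1}(1+\sqrt{6\Lambda})\,|t|^{-2/3},\qquad\eta=1,
\]
with $|t_0|$ so small that $6\ell\le\xi\le1$. The hypotheses of Lemma
\ref{ring} hold, and the origin is singular by \eqref{bounds}. The ring meets
$B_r$ only if $\xi\le2r$, that is, $|t|\le8r^3$. We have
$a\ell^\sigma\le N|t|^{\sigma/2-2/3}$ and $dt/\ell^2=dt/(6\Lambda|t|)$. So for
$\sigma>2$, \eqref{bounds} and \eqref{ringnorm} give
\[
G(r)\le Nr^{1+k}+Nr^{1-\sigma}\,r^{3\sigma/2-2}=Nr^{1+k}+Nr^{\sigma/2-1}\to0 .
\]
A rescaling makes the pair defined on all of $Q_1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TH2} (ii)]
We first build one stage, depending on $R\in(0,\frac14)$, with $t_0=0$ and
$\eta=1$. It concentrates an energy of order one at scale $R$ and then turns
part of it into a nearly uniform stream.

{\it Concentration.} Apply Lemma \ref{ring} with
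\[
\xi=0,\qquad a=\ell^{-3/2}+\Lambda c_*^{-1}\ell^{-1},\qquad\ell'=-c_*a,
\]
from $\ell(0)=\frac12$ until the time $t'$ at which $\ell=R$. Both conditions
in \eqref{ode} hold with equality. Moreover
$\int_0^{t'}dt/\ell^2\le c_*^{-1}\int_0^{1/2}\ell^{-1/2}d\ell\le N$, and in
particular $t'\le N$.

{\it Uniform stream.} Let $W=\nabla(\chi s^2/2)\times\nabla\vartheta$, where
$\chi$ is smooth, $\chi=1$ for $d\le\frac13$ and $\chi=0$ for $d\ge\frac25$.
Then $W=e_3$ for $d\le\frac13$. Let
$Z=[(d^2-\frac1{16})(\frac14-d^2)]_+^4$. The gradient of the bracket does not
vanish where $d=\frac14$ or $d=\frac12$, so $Z\cL Z\ge-NZ^2$ as in
\eqref{visc}. Also, $Z$ is positive on the support of $\Delta W$. Hence
$W\cdot\Delta W+Z\cL Z\ge-\Lambda'Z^2$ for some constant $\Lambda'$. Choose
$c_1>0$ with $c_1^2(|W|^2+Z^2)\le\beta^8$. On $[t',t'+R^2]$ set
\[
\tilde a=c_1R^{-3/2}e^{-\Lambda'(t-t')/R^2},\qquad
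v_1=-v_2=\tilde aW(x/R),\qquad g_1=g_2=\tilde aZ(x/R).
\]
Since $T$ is odd, \eqref{relaxed} holds, and we continue $u$ by Lemma
\ref{relax}. By the choice of $c_1$, $|u|$ has no upward jump at $t'$. The
upper bound in \eqref{bounds} holds with $\xi=0$, $\ell=R$, $a=R^{-3/2}$, by
the same proof.

Call the resulting field $u^R$, and let $y_*=(2,0,0)$. With constants
$M,c_2,N$ independent of $R$, it has the following properties.
\begin{itemize}
\item[(A)] It is supported in $\overline B_3$ and lasts for a time at most
$N$. Initially $|u^R|\le M$.
\item[(B)] If $\sigma\ge\frac32$, the $L^{p,q}$ norm of $\nabla^ku^R$ is at
most $N$. This follows from \eqref{ringnorm}, since $a\ell^\sigma\le N$ and
$\int dt/\ell^2\le N$.
\item[(C)] In $B_{Ry_*,R/4}$, during the last $R^2$ units of time,
$u^R=\pm\tilde a(t)e_3+O(1)$ and $|\nabla u^R|+|\nabla^2u^R|\le N$, by
\eqref{close}. At the final time $|u^R|\ge c_2R^{-3/2}$ in this ball.
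\end{itemize}

We now chain the stages. Let $L_1=1$, $x_1=0$, $t_1=0$, and define
\[
u(x,t)=\frac1{L_j}\,u^{R_j}\Big(\frac{x-x_j}{L_j},\frac{t-t_j}{L_j^2}\Big),
\qquad t_j\le t<t_{j+1},
\]
where $t_{j+1}$ is the final time of this stage, and
\[
x_{j+1}=x_j+L_jR_jy_*,\qquad L_{j+1}=Mc_2^{-1}R_j^{3/2}L_j .
\]
Here $R_j\le L_j^{\,j}$ is chosen so small that $12L_{j+1}\le R_jL_j$. By (A)
and (C), $|u|$ has no upward jump at $t_{j+1}$. The points $(x_j,t_j)$
converge to some $z_*=(x_*,t_*)$, with $|x_*-x_j|\le L_j$. This point is
singular by (C). By (B) and scaling,
\begin{equation}\label{later}
\|\nabla^ku\|_{L^{p,q}(\R^3\times(t_j,t_*))}\le NL_j^{\sigma-1}
\qquad(\sigma\ge\tfrac32).
\end{equation}
The energy norms have $\sigma=\frac32$, so $(u,P)$ is a suitable pair.

Let $r\le R_jL_j/8$. The part of $Q_{z_*,r}$ where $t<t_{j+1}$ lies in the
region described by (C) for stage $j$. There $|u-(u)_r|\le NrL_j^{-2}$,
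$|\nabla u|\le NL_j^{-2}$ and $|\nabla^2u|\le NL_j^{-3}$. Using \eqref{later}
for $t>t_{j+1}$, we obtain
\[
G(r)\le N(r/L_j)^2+N(L_{j+1}/r)^{\sigma-1}.
\]
Hence $G(r)\to0$ as $r\to0$ in $S=\bigcup_j[\,jL_{j+1},R_jL_j/8\,]$. Since
$R_j\le L_j^{\,j}$ and $L_j\le2^{1-j}$, as $j\to\infty$
\[
\log\frac{R_jL_j}{8jL_{j+1}}=\Big(\frac12+o(1)\Big)\log\frac1{R_j},\qquad
\log\frac1{jL_{j+1}}=\Big(\frac32+o(1)\Big)\log\frac1{R_j}.
\]
Thus $\dens S\ge\frac13$, and equality holds by Theorem \ref{TH1}. It remains
to move $z_*$ to the origin and rescale.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{TH2} (iii)]
Here a tiny ring enters $B_1$ from outside and expands on its way to the
center, where it collapses. The motion is modeled on the passive scalar
examples of Albritton and Dong \cite{AD}.

Let $0<\lambda<\frac1{10}$, $\eta=\lambda$, $t_0=-1$, $M=2\Lambda/c_*$ and
$t''=-\lambda^2/(2\Lambda)$. Put $\ell(t'')=\lambda$ and
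\begin{align*}
\ell'&=\Lambda/\ell,& a&=M\lambda/\ell^2,& \xi&=\lambda\log(\lambda/\ell)
&&\text{on }[t',t''],\\
\ell'&=-\Lambda/\ell,& a&=M/\ell,& \xi&=0&&\text{on }[t'',0).
\end{align*}
Here $t'\in(2t'',t'')$ is determined by $\xi(t')=2$. The functions
$a,\ell,\xi$ are continuous at $t''$, and the hypotheses of Lemma \ref{ring}
hold on each interval. For $t<t'$ let $u=g_0\et$. At time $t'$, $|u|$ jumps
only on the ring, which is then outside $B_1$. So $(u,P)$ is a suitable pair
in $Q_1$. It is singular at the origin, because $\ell\to0$ and $a\to\infty$ as
$t\to0$.

On both intervals $dt/\ell^2=|d\ell|/(\Lambda\ell)$. On the first,
$a\ell^2=M\lambda$ and $\int dt/\ell^2=2/(\Lambda\lambda)$. On the second,
$a\ell^2=M\ell$ with $0<\ell\le\lambda$. By \eqref{bounds} and
\eqref{ringnorm},
\[
\norm u_{L^{p,q}(\R^3\times(-1,0))}\le N\lambda^{1-1/q}
\qquad\text{whenever }\ \frac3p+\frac2q=2 .
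\]
Taking $p=q=\frac52$ and using the Calder\'on-Zygmund inequality, we also get
$\norm P_{L^{5/4}}\le N\lambda^{6/5}$. Since the given $q$ exceeds $1$, the
claim follows for small $\lambda$.
\end{proof}

\end{document}
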